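# Finite graph formulas for free energies in all genera, and the exact vanishing criterion for the genus two G-function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu, Liu, Zhang and Zhou proved that the genus two free energy of the $A_n$ singularity is a fixed finite sum of graphs in flat coordinates. Liu and Wang extended this to all ADE singularities and ADE orbifold lines. We prove a formula of this kind in every genus. It follows from a decomposition of the free energy that holds for every cohomological field theory. We also give necessary and sufficient conditions for the genus two G-function of Dubrovin, Liu and Zhang to vanish.

## 1. Introduction

### 1.1 Setting

Let $(V,\eta,e,\Omega)$ be a purely even cohomological field theory (CohFT) with flat unit $e$. Its shift by $v\in V$ is
$$\Omega^v_{g,n}=\sum_{m\ge0}\frac1{m!}\,\pi_{m*}\Omega_{g,n+m}(\,\cdot\,,\dots,\cdot\,,v,\dots,v).$$
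Write $F(v)$ for the Frobenius potential, $a\cdot b$ for the product at $v$, and $G(v)$ for the genus one G-function.

Let $\mathcal F_g(t_0,t_1,\dots)$ be the genus $g$ potential, and let $\partial_x$ be the derivative in $t_0$ along $e$. Put
$$v=\eta^{-1}\partial_x\partial_{t_0}\mathcal F_0,\qquad v_k=\partial_x^kv .$$
In these variables $\mathcal F_g=F_g(v,v_1,v_2,\dots)$. We write $v_1^{-1}$ for the inverse of $v_1=v_x$ in the Frobenius algebra at $v$. A *differential polynomial* is a polynomial in $v_1,v_2,\dots$ with coefficients depending on $v$, graded by $\deg v_k=k$. Finally, set
$$O=\eta^{\alpha\beta}\eta^{\gamma\delta}F_{\alpha\beta\gamma\delta},\qquad \theta(a)=\int_{\overline{\mathcal M}_{2,1}}\psi_1\,\Omega^v_{2,1}(a).$$

A semisimple Frobenius manifold comes locally from a CohFT whose $F_g$ are the Dubrovin–Zhang free energies [DZ2, Gi, Te].

### 1.2 Previous results

Eguchi, Yamada and Yang [EYY] found graph formulas for the $A_1$ and $A_2$ models. For semisimple Frobenius manifolds, Dubrovin, Liu and Zhang [DLZ] proved
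$$F_2=\sum_{p=1}^{16}c_pQ_p+G^{(2)}. \tag{1}$$
Here the $Q_p$ are graph contributions in flat coordinates, and $G^{(2)}$ is a long expression in canonical coordinates. They conjectured that $G^{(2)}=0$ for ADE singularities and ADE orbifold lines.

Type $A_n$ was proved in [FLZZ]. The full conjecture was proved by X. Liu and X. Wang [LW1, LW2], who showed that the following conditions together are *sufficient*:
$$dO=0,\qquad \nabla G=ce\ \text{ with $c$ constant},\qquad \theta=0. \tag{2}$$

For $g\ge3$, the general formulas [DZ2, Gi] and the structure theorem of [SW] use canonical coordinates. Individual ADE correlators can be reduced to genus zero by tautological relations [FSZ, FJR], but $F_g$ contains infinitely many correlators. To my knowledge, no finite, rank-independent formula in flat coordinates was known for $g\geq3$, and the necessity of (2) had not been proved.

### 1.3 New results

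An **admissible graph** is a connected stable graph with the following decorations.

- Each leg is labelled by one of $v_1^{-1},v_1,v_2,\dots$.
- Each vertex of genus $h\ge2$ carries a monomial $\mu$ in $\psi$ and $\kappa$ classes of degree at most $h-1$. Vertices of genus $0$ or $1$ carry $\mu=1$.

To evaluate it, place $\int_{\overline{\mathcal M}_{h,n}}\mu\,\Omega^v_{h,n}$ at each vertex, insert the labels at the legs, and contract the edges with $\eta^{-1}$. Thus a genus $0$ vertex is a derivative of $F$, and a genus $1$ vertex is a derivative of $G$.

**Theorem 1.** For every $g\ge2$ there are finite $\mathbb Q$-linear combinations $\mathcal Q_g,\mathcal R_g,\mathcal G_g$ of admissible graphs of genus $g$, depending only on $g$, such that
$$F_g=\mathcal Q_g+\mathcal R_g+\mathcal G_g$$
for every CohFT, semisimple or not. They have the following properties.

1. The graphs in $\mathcal Q_g$ have only vertices of genus $0$ and $1$.
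2. In each graph of $\mathcal R_g$, the largest vertex genus lies between $2$ and $g-1$.
3. Each graph of $\mathcal G_g$ has a vertex of genus $g$ and no leg $v_1^{-1}$, and $\mathcal G_g$ is a differential polynomial of degree $2g-2$.

For $g=2$ we have $\mathcal R_2=0$, and one can take $\mathcal G_2=\frac12\theta(v_1\cdot v_1)$.

The remainder $\mathcal R_g+\mathcal G_g$ plays the role of a genus $g$ G-function.

**Theorem 2.** For every $g\ge2$, we have $\mathcal R_g=\mathcal G_g=0$ for all ADE singularities and for all orbifold projective lines with orbifold Euler characteristic $\chi\geq0$. For ADE singularities the genus one vertices vanish as well. So a single finite sum of contractions of derivatives of $F$ with $v_x^{-1},v_x,v_{xx},\dots$ equals $F_g$ for all ADE singularities at once.

The next theorem concerns the function $G^{(2)}$ of (1) itself. Let $F^{(4)}$ be the tensor of fourth derivatives of $F$, and consider the condition
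$$\nabla G\text{ is flat, and }F^{(4)}(\nabla G,\cdot,\cdot,\cdot)=0. \tag{$*$}$$
Call a semisimple Frobenius manifold *irreducible* if the graph of its nonzero rotation coefficients is connected. In that case $(*)$ says that $\nabla G=ce$ with $c$ constant.

**Theorem 3.** For any semisimple Frobenius manifold:

(a) $G^{(2)}$ is a differential polynomial if and only if $(*)$ holds.

(b) $G^{(2)}=0$ if and only if $(*)$ holds, $dO=0$ and $\theta=0$.

In particular, in the irreducible case the conditions (2) are necessary.

**Corollary 4.** On the orbit space of an irreducible finite Coxeter group, $G^{(2)}=0$ if and only if the group has type A, D or E.

The new part of Theorem 3(b) and of Corollary 4 is necessity. We also give a short new proof of sufficiency.

The Feynman rules of Theorem 1 are wider than those of [DLZ]. Their graphs use only the propagator $M^{-1}$, where $M(a,b)=\eta(v_1\cdot a,b)$, while ours use both $\eta^{-1}$ and $v_1^{-1}$. I do not claim that $\mathcal Q_g$ can be written with $M^{-1}$ alone. The coefficients of $\mathcal Q_g$ are produced by a recursion, not in closed form.

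## 2. Results we quote

We allow coefficients in rings of formal power series, as needed for $\Omega^v$ and for Novikov variables. The facts below come from identities in the tautological ring, so they hold over such rings.

Put $\mathcal F=\sum_g\epsilon^{2g}\mathcal F_g$ and
$$w=\eta^{-1}\partial_x\partial_{t_0}\mathcal F=v+\sum_{h\ge1}\epsilon^{2h}w^{[h]}.$$
For $I=(\alpha,p)$ and $J=(\beta,r)$, write $\partial_I=\partial/\partial t^\alpha_p$ and $\partial_J=\partial/\partial t^\beta_r$. Double brackets denote derivatives of the $\mathcal F_g$.

**(A) Standard facts** [DW, Gi, Ge2]. We use the string and dilaton equations, the genus zero topological recursion relation, and
$$\partial v/\partial t_0^\alpha=e_\alpha\cdot v_1,\qquad F_1=\tfrac1{24}\log\det(v_1\cdot)+G(v).$$
For $g\ge2$, the ancestor–descendant formula gives
$$F_g^{\Omega}(v,v_1,\dots)=F_g^{\Omega^v}(0,v_1,\dots). \tag{3}$$

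**(B) Polynomiality.** There are differential polynomials $W^h_{IJ}$ of degree $2h$ such that
$$\partial_I\partial_J\mathcal F=\sum_{h\ge0}\epsilon^{2h}W^h_{IJ}(w,w_x,\dots).$$

**(C) Strong DR/DZ equivalence.** There are differential polynomials $P_h$ of degree $2h-2$ such that the genus $g$ correlators of
$$\mathcal F^{\rm red}=\mathcal F-\sum_{h\ge1}\epsilon^{2h}P_h(w,w_x,\dots)$$
have the form $\int A^g_{d_1,\dots,d_n}\Omega_{g,n}$. The class $A^g_{d_1,\dots,d_n}$ does not depend on $\Omega$. It is zero if $\sum d_i\le2g-2$, and otherwise it is $\lambda_g$ times a tautological class.

Statement (B) was proved for semisimple theories in [BPS], and (C) was conjectured in [BDGR]. Both were reduced to tautological relations in [BGR, BS]. Those relations were proved by Blot, Lewański, Sauvaget and Shadrin [BLS, BSS], so (B) and (C) hold for every CohFT.

**(D) Pixton's formula for $\lambda_g$** [JPPZ]. For $g\ge1$, the class $\lambda_g$ is a combination of decorated strata whose graphs contain a cycle.

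**(E) $g$-reduction** [Io; FP, Proposition 2]. A $\psi,\kappa$ monomial of degree at least $\max(h,1)$ on $\overline{\mathcal M}_{h,n}$ is a combination of decorated boundary strata. By iteration, every tautological class is a combination of strata whose vertex decorations are as in an admissible graph. This process never increases the largest vertex genus.

## 3. Expressions and universal series

The proof of Theorem 1 turns information about infinitely many Taylor coefficients into one finite formula. We use a separate notion for each.

Call a tautological class of genus $g$ **reducible** if it is a combination of decorated strata whose vertices all have genus less than $g$. Reducibility is preserved by pull-back and push-forward along forgetful maps. Gluing two classes along one edge gives a reducible class if one of them is reducible, or if both have positive genus. By (D), tautological multiples of $\lambda_g$ are reducible for $g\geq1$.

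### 3.1 Expressions

An **expression of genus $g$** is a finite sum of tensors
$$\int_{\overline{\mathcal M}_{g,n+m}}\vartheta\;\Omega^v_{g,n+m}(\,\cdot\,,\dots,\cdot\,,a_1,\dots,a_m),\qquad a_j\in\{e,v_1^{-1},v_1,v_2,\dots\},$$
where the rational tautological classes $\vartheta$ do not depend on $\Omega$. It is *reducible* if all the $\vartheta$ can be chosen reducible. We identify $V$ with $V^*$ by $\eta$.

By the splitting axiom, contracting two expressions along one edge gives an expression, and the genera add. Taking a trace raises the genus by one.

**Lemma 5.** Expressions of genus $g$ are closed under $\partial_x$ and $\partial_{t_0}$. The vector $w^{[1]}$ is an expression of genus one.

*Proof.* Differentiating $\Omega^v$ in $v$ adds a marked point and replaces $\vartheta$ by its pull-back. Differentiating $v_1\cdot v_1^{-1}=e$ shows that the derivatives of $v_1^{-1}$ in $v$ and $v_1$ are genus zero expressions. So expressions are closed under each $\partial/\partial v_k$, where $v_0=v$. Hence they are closed under
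$$\partial_x=\sum_k v_{k+1}\frac{\partial}{\partial v_k},\qquad \frac{\partial}{\partial t_0^\alpha}=\sum_k\partial_x^k(e_\alpha\cdot v_1)\frac{\partial}{\partial v_k}.$$
Finally,
$$\partial_xF_1=\tfrac1{24}\operatorname{tr}\big((v_1^{-1}\cdot)\,\partial_x(v_1\cdot)\big)+dG(v_1)$$
is an expression of genus one, and so is its $t_0$-derivative $w^{[1]}$. ∎

Put $q_k=t_k-\delta_{k1}e$. Define genus zero expressions by
$$Z_1=-v_1^{-1},\qquad Z_{k+1}=v_1^{-1}\cdot\partial_xZ_k.$$

**Lemma 6.** On the locus $t_0=0$ we have $v=0$ and $q_k=Z_k$ for all $k\geq1$.

*Proof.* For $k\ge0$ define $Z_k'$ by
$$\eta(Z'_k,a)=\eta(q_k,a)+\sum_{j\ge0}\langle\!\langle\tau_j(q_{k+j+1})\,\tau_0(a)\rangle\!\rangle_0 .$$
The string equation gives $Z_0'=0$. The topological recursion relation gives $\partial_xZ'_k=\delta_{k0}e+v_1\cdot Z'_{k+1}$. Hence $Z'_k=Z_k$ for $k\ge1$.

On $t_0=0$ all genus zero two-point functions vanish. Indeed, $n$ further insertions contribute $\psi$-degree at least $n$, while $\dim\overline{\mathcal M}_{0,n+2}=n-1$. Thus $v=0$ and $Z_k'=q_k$ there. ∎

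### 3.2 Universal series

A **universal series of genus $g$** assigns to each CohFT a tensor-valued power series in $t$, such that each Taylor coefficient is a genus $g$ expression with all labels equal to $e$, evaluated at $v=0$. It is *reducible* if all these coefficients are reducible.

For example, $\mathcal F_g$ is a universal series. For $g\geq 1$, the series $\mathcal F_g^{\rm red}$ is reducible by (C) and (D). Universal series can be differentiated and contracted, with the same rules for genus and reducibility as above.

Put $y_k=v_k-\delta_{k1}e$. This is a universal series of genus zero, equal to $t_k$ plus terms of order at least two. By the string equation, $t_{k_1}\cdots t_{k_n}$ occurs in $y_k$ only if $\sum k_i\ge k$. Solving order by order, the inverse substitution has the same properties.

So either substitution replaces a Taylor coefficient by a finite sum of Taylor coefficients with genus zero trees attached. Universality, reducibility and order of vanishing at the origin can therefore all be tested in the variables $y$.

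**Lemma 7.** Suppose a universal series of genus $g$ is a differential polynomial of degree $N$ for every CohFT. Then its restriction to $v=0$ is a genus $g$ expression, evaluated at $v=0$, with no label $v_1^{-1}$. This expression is reducible if the series is. The restriction is zero if the series vanishes at the origin to order greater than $N$.

*Proof.* There are finitely many monomials $v_{k_1}\cdots v_{k_n}$ with $k_i\ge1$ and $\sum k_i=N$, and each has $n\le N$. By homogeneity, the coefficient of such a monomial at $v=0$ is the Taylor coefficient of $y_{k_1}\cdots y_{k_n}$. ∎

## 4. Proofs of Theorems 1 and 2

We prove the following by induction on $g\ge2$:

> $F_g$ is the sum of a reducible expression of genus $g$ and a genus $g$ expression that has no label $v_1^{-1}$ and is a differential polynomial of degree $2g-2$.

By Lemma 5 and the induction hypothesis, $\partial_x^kw^{[h]}$ is an expression of genus $h$ for $1\le h<g$ and all $k$.

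**Step 1: removing the polynomial part.** Expand (C) around $w=v$ and take the coefficient of $\epsilon^{2g}$. This gives
$$\mathcal F_g-P_g(v,v_1,\dots)=\mathcal F_g^{\rm red}+S'.$$
Each term of $S'$ is a derivative of some $P_h$, with $1\le h<g$, contracted with one or more vectors $\partial_x^{k_j}w^{[h_j]}$, where $h+\sum h_j=g$.

The same identity holds in each lower positive genus. It shows successively that $P_1,\dots,P_g$ are universal series of genera $1,\dots,g$. Every term of $S'$ has at least two factors of positive genus, so $S'$ is reducible. Therefore
$$Y:=\mathcal F_g-P_g(v,v_1,\dots)$$
is a reducible universal series. It remains to show that $Y$ is a finite reducible expression.

**Step 2: an equation for the second derivatives of $Y$.** Define
$$L_{IJ}=\partial_I\partial_J-\frac{\partial W^0_{IJ}}{\partial v^\gamma}\,\eta^{\gamma\delta}\,\partial_x\frac{\partial}{\partial t_0^\delta}.$$
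The coefficient of $\epsilon^{2g}$ in (B) reads
$$L_{IJ}\mathcal F_g=W^g_{IJ}(v,v_1,\dots)+S_{IJ}. \tag{4}$$
Here $S_{IJ}$ is the finite sum of the terms
$$\frac1{s!}\,\frac{\partial^sW^h_{IJ}}{\partial v_{k_1}\cdots\partial v_{k_s}}\Big(\partial_x^{k_1}w^{[h_1]},\dots,\partial_x^{k_s}w^{[h_s]}\Big), \tag{5}$$
with $s\geq1$, $h+\sum h_j=g$ and $1\le h_j<g$.

Starting from $W^0_{IJ}=\partial_I\partial_J\mathcal F_0$, equation (4) and its lower genus versions show successively that $W^h_{IJ}$ is a universal series of genus $h$ for $h\le g$. Every term (5) has at least two factors of positive genus. So $S_{IJ}$ is a reducible universal series. By Lemma 7 and the induction hypothesis, its restriction to $v=0$ is also a reducible expression.

Put $U_{IJ}=W^g_{IJ}-L_{IJ}P_g$. Then
$$L_{IJ}Y=U_{IJ}+S_{IJ}. \tag{6}$$
Each $\partial_Iv$ is the $x$-derivative of a function of $v$. So, by its definition, $U_{IJ}$ is a differential polynomial of degree $2g$. By (6) and Step 1, it is also a reducible universal series. By Lemma 7, its restriction to $v=0$ is a reducible expression.

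**Step 3: only finitely many $I,J$ contribute.** Recall that $I=(\alpha,p)$ and $J=(\beta,r)$. Call a family of series indexed by $I,J$ *small* if it vanishes at the origin to order at least $p+r-C$, with $C$ depending only on $g$.

For $h\le g$, the family $\partial_I\partial_J\mathcal F_h$ is small, because its coefficients of order $n$ contain $\psi_1^p\psi_2^r$ on a space of dimension $3h-1+n$. By (4), (5) and induction on $h$, the families $W^h_{IJ}$ are small. So are their derivatives of order at most $g$.

The same dimension count shows that $\partial_Iv_k$ vanishes to order at least $p-k$, and $\partial_I\partial_Jv_k$ to order at least $p+r-k-1$. Since $P_g$ involves only $v_k$ with $k\le2g-2$, the family $L_{IJ}P_g$ is small. Hence $U_{IJ}$ is small.

Apply the last assertion of Lemma 7 to $U_{IJ}$ and to the derivatives of $W^h_{IJ}$ in (5). We obtain a number $N_g$, depending only on $g$, such that
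$$U_{IJ}|_{v=0}=S_{IJ}|_{v=0}=0\qquad\text{for }p+r>N_g.$$

**Step 4: recovering $Y$.** Let $\mathcal E=\sum_Iq^I\partial_I$. The dilaton equation gives $\mathcal E\mathcal F_g=(2-2g)\mathcal F_g$ and $\mathcal Ev_k=-kv_k$. Hence $\mathcal EY=(2-2g)Y$, and
$$\sum_{I,J}q^Iq^J\,\partial_I\partial_JY=\mathcal E(\mathcal E-1)Y=(2g-2)(2g-1)Y.$$

Restrict to $t_0=0$. There $v=0$, and $y_1,y_2,\dots$ are coordinates. Only $p,r\ge1$ contribute to the sum. For these, $\partial W^0_{IJ}/\partial v$ vanishes at $v=0$, since it is an integral of $\psi_1^p\psi_2^r$ over $\overline{\mathcal M}_{0,3}$. So we may replace $\partial_I\partial_J$ by $L_{IJ}$.

Regard $U_{IJ}$ and $S_{IJ}$ as bilinear forms $U_{pr}$ and $S_{pr}$ on $V$. Equation (6), Step 3 and Lemma 6 give
$$Y\big|_{v=0}=\frac1{(2g-2)(2g-1)}\sum_{\substack{p,r\ge1\\p+r\le N_g}}(U_{pr}+S_{pr})(Z_p,Z_r)\Big|_{v=0}.$$
The right side is a reducible expression of genus $g$. By Lemma 7, $P_g|_{v=0}$ is an expression with no label $v_1^{-1}$.

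This proves the inductive statement at $v=0$, by one formula valid for all CohFTs. Applying that formula to $\Omega^v$ and using (3) proves it for all $v$.

**Step 5: admissible graphs.** Remove the labels $e$ by pushing forward along forgetful maps. Apply (E) to all the classes, and sort the resulting graphs by their largest vertex genus. A vertex of genus $g$ can arise only from $P_g$. This gives $\mathcal Q_g,\mathcal R_g,\mathcal G_g$ with properties 1–3.

**Genus two.** At $v=0$, write $P_2=a(v_2)+b(v_1,v_1)$. By Step 1, modulo reducible tensors, $a$ and $b$ are the coefficients of $y_2$ and $y_1^2$ in $F_2$.

Give $y_k$ weight $k$. By Lemma 6 and $F^{(4)}(e,\cdot,\cdot,\cdot)=0$, we have $t_1=y_1-y_1\cdot y_1$ and $t_2=y_2$, up to terms of weight at least three. Hence, modulo reducible tensors,
$$a\equiv\int\psi_1^2\,\Omega_{2,1},\qquad b(y,y)\equiv\frac12\int\psi_1\psi_2\,\Omega_{2,2}(y,y)-\theta(y\cdot y).$$
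The relations of Mumford and Getzler [Ge1] say that $\psi_1^2$ is reducible and that $\int\psi_1\psi_2\,\Omega_{2,2}(y,y)\equiv3\theta(y\cdot y)$. So we may take $\mathcal G_2=\frac12\theta(v_1\cdot v_1)$. Theorem 1 is proved. ∎

**Proof of Theorem 2.** We use the dimension argument of [FSZ, FJR]. All degrees are complex degrees.

For an orbifold line, the part of $\Omega_{h,n}(a_1,\dots,a_n)$ of curve degree $\beta$ has degree $h-1+\sum\deg a_i-\chi\beta$, and $\deg a_i\le1$.

The Frobenius manifold of an ADE singularity comes from an FJRW theory; see [FJR] and [DLZ, §1]. There the degree is $d(h-1)+\sum\deg a_i$, with $\deg a_i\le d<1$.

In both cases
$$\deg\Omega_{h,n}\le h-1+n\qquad(h\geq1), \tag{7}$$
and the inequality is strict for singularities. The same bounds hold for $\Omega^v$, because $\pi_{m*}$ lowers degree by $m$.

At an admissible vertex of genus $h\ge2$, the integrand has degree at most $2h-2+n<3h-3+n$. So the vertex vanishes. For singularities, the strict form of (7) also kills the genus one vertices. ∎

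## 5. Proof of Theorem 3

### 5.1 Notation

Let $u_i$ be canonical coordinates and $\partial_i=\partial/\partial u_i$. Let $h_i$ and $\gamma_{ik}$ be the Lamé and rotation coefficients, with $\gamma_{ii}=0$. Put
$$H_i=\frac12\sum_k(u_i-u_k)\gamma_{ik}^2,\quad p_i=\frac{\partial_ih_i}{h_i}=-\sum_k\gamma_{ik}\frac{h_k}{h_i},\quad s_i=\sum_k\gamma_{ik}\frac{h_i}{h_k},\quad G_i=\partial_iG.$$
We use the standard identities [DZ1, DLZ, LW1]
$$24H_i=24G_i+s_i+p_i,\qquad \partial_kH_i=\tfrac12\gamma_{ik}^2\quad(k\ne i), \tag{8}$$
$$F^{(4)}(a,b,c,d)=\sum_{i<k}\gamma_{ik}h_ih_k\,(a_i-a_k)(b_i-b_k)(c_i-c_k)(d_i-d_k). \tag{9}$$
In (9), components are taken in the basis $\partial_i$. Also $\partial_k\gamma_{il}=\gamma_{ik}\gamma_{kl}$ for distinct indices, and $e=\sum\partial_k$ annihilates $h_i$, $\gamma_{ik}$, $H_i$ and $G$.

For $k\ne i$ abbreviate
$$\gamma=\gamma_{ik},\quad\rho=\frac{h_k}{h_i},\quad A=\partial_i\gamma,\quad B=\partial_k\gamma,\quad\sigma=\sum_l\gamma_{il}\gamma_{kl}\frac{h_ih_k}{h_l^2}.$$
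The explicit formula for $G^{(2)}$ in [DLZ], reproduced in [FLZZ, Appendix A], has the shape
$$G^{(2)}=\sum_i\Big(N_i+\sum_{k\ne i}T_{ik}\frac{u_{k,x}}{u_{i,x}}\Big)u_{i,xx}+\sum_{i\ne k}G^{(2)}_{ik}\frac{u_{k,x}^3}{u_{i,x}}+(\text{a quadratic form in }u_x),$$
with all coefficients depending only on $u$.

### 5.2 The polar part

Since $s_i+p_i=\partial_i\sum_l\log h_l$, differentiating (8) gives
$$K:=-24\,\partial_i\partial_kG=\rho A+\frac B\rho-12\gamma^2-\sigma+\gamma\rho(s_i-p_i)+\frac\gamma\rho(s_k-p_k). \tag{10}$$
Define
$$\phi_{ik}=\partial_i\partial_kG-\gamma\rho\,G_i-\frac\gamma\rho G_k,\qquad \xi_{ik}=\gamma\rho\,G_i-\frac\gamma\rho G_k.$$
Here $\phi_{ik}$ is an off-diagonal entry of the flat Hessian of $G$. It is symmetric, while $\xi_{ik}$ is antisymmetric.

Reading off $T_{ik}$, which is also displayed in [FLZZ, (4.1)], and then using (8) and (10), we get
$$\begin{aligned}5760h_i^2T_{ik}&=\gamma\rho(96H_i-7p_i-s_i)+\frac\gamma\rho(48H_k-5p_k+s_k)+3\Big(\rho A+\frac B\rho-12\gamma^2-\sigma\Big)\\&=3K+96\gamma\rho\,G_i+48\frac\gamma\rho G_k\\&=24(\xi_{ik}-3\phi_{ik}).\end{aligned}$$
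Liu and Wang [LW2, §2.1] showed, with no further hypotheses, that
$$240\,h_ih_k\,G^{(2)}_{ik}=\gamma\,(\phi_{ik}+\xi_{ik}).$$
The equations $T_{ik}=T_{ki}=0$ are equivalent to $\phi_{ik}=\xi_{ik}=0$. Hence $G^{(2)}$ is a differential polynomial exactly when $\phi_{ik}=\xi_{ik}=0$ for all $i\ne k$.

Since $e$ is flat and $eG=0$, each row of the Hessian sums to zero. So the vanishing of its off-diagonal entries means that $\nabla G$ is flat. Moreover,
$$\xi_{ik}=\gamma h_ih_k\big((\nabla G)_i-(\nabla G)_k\big).$$
By (9), the vanishing of all $\xi_{ik}$ means that $F^{(4)}(\nabla G,\cdot,\cdot,\cdot)=0$. This proves (a). It also proves the stated form of $(*)$ in the irreducible case.

### 5.3 The coefficient of $u_{i,xx}$

**Lemma 8.** If $(*)$ holds, then $5760N_i=\partial_iO$.

*Proof.* Fix $i$ and write $p,s,H$ for $p_i,s_i,H_i$. Unmarked sums run over $k\ne i$. The explicit formula gives
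$$\begin{aligned}5760h_i^2N_i={}&-336pH+31p^2+48sH-5ps\\&+\sum\Big[\frac{3A+14B+336\gamma H_k-14\gamma p_k}{\rho}+15\rho(\gamma p_k-B)+\frac{2\gamma(p_k-s_k)}{\rho^3}-152\gamma^2+\frac{\gamma^2}{\rho^2}\Big].\end{aligned}$$
This includes the terms with $k=i$ in the double sum of that formula.

By (9) and (8),
$$O=\sum_l\frac{s_l-p_l}{h_l^2}=\sum_l\frac{24H_l-2p_l}{h_l^2}-24\operatorname{tr}(\nabla G\,\cdot).$$
The trace is constant by $(*)$. To differentiate the rest, use $\partial_kp_i=\rho A+\gamma^2-\gamma\rho p$, the same formula with $i$ and $k$ exchanged, (8), and $e(p_i)=e(H_i)=0$. The result is
$$h_i^2\partial_iO=6p^2-48pH+\sum\Big[2\rho A+\frac{6\gamma p_k-48\gamma H_k-2B}{\rho^3}+\frac{10\gamma^2}{\rho^2}-10\gamma^2\Big].$$

Let $D=h_i^2(5760N_i-\partial_iO)$. Eliminate $H$ and $H_k$ by (8), and use $\gamma G_k=\gamma\rho^2G_i$, which is the equation $\xi_{ik}=0$. This gives
$$\begin{aligned}D={}&(96s-624p)G_i+13p^2-15ps+2s^2\\&+\sum\Big[\frac{3A+14B+14\gamma s_k}\rho+\rho(15\gamma p_k-2A-15B)+\frac{2(B-\gamma p_k)}{\rho^3}-142\gamma^2-\frac{9\gamma^2}{\rho^2}\Big].\end{aligned}$$

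We claim that the following four quantities vanish:
$$\begin{aligned}
J_1&=\sum\big[\rho(A+B-\gamma p_k)-\gamma^2\big],\\
J_2&=\sum\big[(A+B+\gamma s_k)/\rho-\gamma^2\big],\\
J_3&=p^2-ps-48pG_i+\sum\big[\rho A+(B+\gamma s_k)/\rho-12\gamma^2+\gamma^2/\rho^2\big],\\
J_4&=s^2-ps+48sG_i+\sum\big[A/\rho+(B-\gamma p_k)/\rho^3-11\gamma^2/\rho^2\big].
\end{aligned}$$
For $J_1$ and $J_2$, substitute $A+B=-\sum_l\gamma_{il}\gamma_{lk}$ and exchange the two sums. Exchanging sums also gives
$$\sum\sigma=-\sum\Big(\frac{\gamma p_k}\rho+\frac{\gamma^2}{\rho^2}\Big),\qquad\sum\frac\sigma{\rho^2}=\sum\Big(\frac{\gamma s_k}{\rho^3}-\frac{\gamma^2}{\rho^2}\Big).$$
With (10), these show that
$$J_3=\sum(K+48\gamma\rho G_i),\qquad J_4=\sum\rho^{-2}(K+48\gamma\rho G_i).$$
Each summand is zero because $\phi_{ik}=\xi_{ik}=0$.

Comparing terms, $D=-15J_1+J_2+13J_3+2J_4=0$. ∎

### 5.4 The quadratic part

By part (a) and Lemma 8, $G^{(2)}=0$ implies $(*)$ and $dO=0$. Assume these two conditions from now on. Then
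$$G^{(2)}=b(v_1,v_1)$$
for a symmetric tensor $b(v)$. We must show that $b=0$ if and only if $\theta=0$.

Fix a point and use the CohFT based at it. Set $t_k=0$ for $k\ne1$. By Lemma 6, $v=0$ and $v_1=(e-t_1)^{-1}$.

We need only the following features of the graphs $Q_p$, stated in [DLZ, §1]. They are connected stable graphs of genus two. Their vertices are $t_0$-derivatives of $\mathcal F_0$ or $\mathcal F_1$. Their legs carry $e$, and their edges carry $M^{-1}$, where $M=\langle\!\langle e,\cdot,\cdot\rangle\!\rangle_0$. Each graph has as many legs as edges.

Expand $M^{-1}$ as a geometric series around $\eta^{-1}$. Each factor $M-\eta$ adds one vertex, one edge and one unit leg. So the coefficient of order $n$ in $t_1$ of $Q_p$ is a sum of strata, each having $m$ edges and $m$ unit legs for some $m$, and $n$ further legs carrying $\psi$. Forgetting the unit legs gives a reducible class of degree $n$ on $\overline{\mathcal M}_{2,n}$.

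By $(*)$, an undecorated genus one vertex of valence at least two vanishes.

**Order one.** A reducible class of degree one on $\overline{\mathcal M}_{2,1}$ is a combination of the two boundary divisors. Each has a genus one vertex of valence at least two, so the $Q_p$ do not contribute. The linear term of $\mathcal F_2$ is $\theta(t_1)$. Hence (1) gives
$$2b(e,\cdot)=\theta.$$
In particular, $b=0$ implies $\theta=0$.

**Order two.** Suppose $\theta=0$. Then $b(e,\cdot)=0$, so $G^{(2)}=b(t_1,t_1)$ up to terms of order three. By (1), $b=\int\vartheta\,\Omega_{2,2}$ for a tautological class $\vartheta$ of degree two. By (E), it suffices to check two kinds of strata.

1. *A genus two vertex carrying a divisor class, joined to a rational vertex with both legs.* The space $H^2(\overline{\mathcal M}_{2,1},\mathbb Q)$ is spanned by $\psi_1$ and the two boundary divisors. All three pair to zero with $\Omega_{2,1}$.

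2. *An undecorated graph with two edges and all vertex genera at most one.* Counting genus shows that it has exactly one rational vertex. We may assume that every genus one vertex is univalent, so the rational vertex has valence at least four. If there is a genus one vertex, it inserts $\nabla G$ into the rational vertex, which gives zero by $(*)$. If there is none, the graph is a second derivative of $O$, which is zero.

Thus $b=0$, and Theorem 3 is proved. ∎

### 5.5 Proof of Corollary 4

For types A, D and E, the strict form of (7) gives $dG=0$ and $\theta=0$. It also gives $O=0$, since $O$ is the integral of $\Omega^v_{2,0}$ over a stratum of codimension two. So $G^{(2)}=0$ by Theorem 3. This recovers the results of [FLZZ] and [LW1] for singularities.

Conversely, suppose $G^{(2)}=0$. Then $G$ is affine in the flat coordinates. The Euler field $E$ is linear in these coordinates, so $EG$ is a linear form. But $EG$ is constant, and hence zero: by [DZ1],
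$$EG=\frac{n}{48}\Big(1-\frac2h\Big)-\frac14\sum_{j=1}^n\Big(\frac{m_j}h-\frac12\Big)^2,$$
where $n$ is the rank, $h$ is the Coxeter number and the $m_j$ are the exponents. For the groups not of type A, D or E, this constant takes the following values (compare [St]):

| Group | $B_n$, $n\ge2$ | $F_4$ | $H_3$ | $H_4$ | $I_2(m)$, $m\ge4$ |
|---|---|---|---|---|---|
| $EG$ | $\frac{1-n}{48n}$ | $-\frac1{48}$ | $-\frac3{100}$ | $-\frac1{25}$ | $-\frac{(m-2)(m-3)}{12m^2}$ |

None of them is zero. ∎

**Remark.** For $\mathbb P^1_{3,3,3}$, the function $G$ is a nonzero multiple of the logarithm of a Dedekind eta function [ST], so it is not affine. By Theorem 3(a), $G^{(2)}$ is not even polynomial there. Theorem 2 still gives $F_g=\mathcal Q_g$ for all $g\ge2$. So, already in genus two, it covers examples where the sixteen graphs of (1) do not give $F_2$.
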